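\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Abelian varieties reaching the Drinfeld--Vl\u{a}du\c{t} bound]
{Abelian varieties reaching the Drinfeld--Vl\u{a}du\c{t} and Oesterl\'e bounds over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The zeta function of a curve over $\F_q$ obeys two kinds of constraints. The numbers of places are nonnegative, which gives the bounds of Oesterl\'e and Drinfeld--Vl\u{a}du\c{t}. The Frobenius eigenvalues are algebraic integers, which lowers the slope of Weil's bound when $q$ is not a square. We prove that the two together cannot lower the Drinfeld--Vl\u{a}du\c{t} bound, for any $q$. In every large dimension $g$ we construct geometrically simple, ordinary, principally polarized abelian varieties whose virtual numbers of places are all nonnegative, and which reach the best bound given by explicit formul\ae\ up to a factor $1-O(g^{-c})$, uniformly in $q$. We deduce that Tsfasman's basic inequality is the only restriction on the asymptotic invariants of such varieties.
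\end{abstract}

\maketitle

\section*{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$, and let
\[
A(q)=\limsup_{g\to\infty}\frac{N_q(g)}{g}
\]
be Ihara's constant. The Riemann hypothesis for curves gives $A(q)\le 2\sqrt q$. Two other properties of the zeta function lead to better bounds.

The first is \emph{integrality}. Because the Frobenius eigenvalues are algebraic integers, $2\sqrt q$ can be replaced by $\lfloor 2\sqrt q\rfloor$. This is due to Serre \cite{SerreRP}, and it is a gain exactly when $q$ is not a square.

The second is \emph{positivity}: a curve has a nonnegative number of places of each degree. Following Ihara \cite{Ihara}, Drinfeld and Vl\u{a}du\c{t} \cite{VD} used this to prove
\[
A(q)\le\sqrt q-1 .
\]
For fixed $g$, the same idea leads to Serre's explicit formul\ae\ and to Oesterl\'e's bound \cite[Chapters V and VI]{SerreRP}; see also \cite{HP}. The Drinfeld--Vl\u{a}du\c{t} bound is an equality when $q$ is a square \cite{Ihara,TVZ}. For the other values of $q$, no better upper bound is known, and the known towers stay below it (see for instance \cite{BBGS}).

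In small genus, combining the two properties is very effective. One lists the Weil polynomials with nonnegative numbers of places and many points, and often finds that there is none, or that all of them factor in a way which is impossible for a Jacobian \cite{SerreRP,HL}. Since non-square $q$ is both the case where integrality helps and the case where $A(q)$ is unknown, one would like to know what this method gives in large genus.

To make the question precise, attach to an abelian variety $Y/\F_q$ the integers $B_m(Y)$ which would count the places of degree $m$ of a curve with Jacobian $Y$, as in \cite{AHL}. Set
\[
W_q(g)=\max\{B_1(Y)\;:\;\dim Y=g,\ B_m(Y)\ge0\text{ for all }m\ge 1\}.
\]
Then $N_q(g)\le W_q(g)\le\Lambda_q(g)$, where $\Lambda_q(g)$ is the linear programming bound, which uses positivity alone. For $q\ge3$ and $g\ge256$, it is Oesterl\'e's bound. Is $\limsup W_q(g)/g$ smaller than $\sqrt q-1$ for some $q$?

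We show that it is not. There are absolute constants $c>0$ and $g_0$ such that, for all $q$ and all $g\ge g_0$,
\[
W_q(g)\ge(1-4g^{-c})\,\Lambda_q(g),
\qquad\text{and hence}\qquad
\lim_{g\to\infty}\frac{W_q(g)}{g}=\sqrt q-1 .
\]
More generally, every solution of the linear program is close to a solution coming from a geometrically simple, ordinary, principally polarized abelian variety (Theorem~\ref{thm:main}).

The closest earlier results concern limit distributions of conjugate algebraic integers. Serre \cite{SerreB} showed that integrality does restrict these distributions, Smith \cite{Smith} characterized them, and Orloski and Sardari \cite{OS} gave a quantitative construction. Convergence to a fixed measure is not enough here. For fixed $q$ there are about $\log g$ positivity conditions to keep, and the optimal measure depends on $g$ and is atomic. Our main new ingredient is that positivity itself forces a lower bound on the logarithmic potential, up to distance $g^{-c}$ from the circle and uniformly in $q$. This bound is strong enough to round coefficients to integers. The rounding goes back to Fekete--Szeg\H{o} \cite{FS} and Robinson \cite{Rob}. We use it in the form developed for Weil polynomials by van Bommel, Costa, Li, Poonen and Smith \cite{BCLPS}, after DiPippo and Howe \cite{DH}.

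Section~\ref{sec:setting} sets up the linear program and recalls how to pass from polynomials to abelian varieties. Section~\ref{sec:main} proves the main theorem and its consequences. Section~\ref{sec:limits} discusses the error term and what remains open. In particular, we do not determine $A(q)$, since we do not claim that our varieties are Jacobians.

\section{Explicit formul\ae\ and Weil polynomials}\label{sec:setting}

Throughout, $q$ is a power of a prime $p$, and $x=q^{-1/2}$. We often use that $1/(1-x)<4$, so that
\begin{equation}\label{eq:geom}
\sum_{d=1}^m q^{d/2}<4q^{m/2}.
\end{equation}
All implied constants are absolute, and ``$g$ large'' means larger than an absolute constant.

\subsection{The linear program}

A \emph{measure of genus $g$} is a positive measure $\mu$ of mass $2g$ on the unit circle, invariant under complex conjugation. Its moments $\hat\mu(m)=\int u^m\,d\mu(u)$ are real. Define $N_m=N_m(\mu)$ and $B_m=B_m(\mu)$ by
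\begin{equation}\label{eq:defN}
N_m=q^m+1-q^{m/2}\hat\mu(m)=\sum_{d\mid m}dB_d\qquad(m\ge1).
\end{equation}
We call $\mu$ \emph{admissible} if $B_m\ge0$ for all $m$, and we let $\Lambda_q(g)$ be the maximum of $N_1$ on the compact set of admissible measures of genus $g$.

An abelian variety $Y$ with Frobenius eigenvalues $\omega_1,\dots,\omega_{2g}$ defines the measure $\mu_Y=\sum_j\delta_{\omega_j/\sqrt q}$. We write $N_m(Y)$ and $B_m(Y)$ for the corresponding numbers. They are integers, and for a Jacobian they count the points and the places of the curve.

Let $F_n(\theta)=1+2\sum_{1\le m<n}(1-m/n)\cos m\theta\ge 0$ be the Fej\'er kernel. Integrating it against $\mu$ gives the inequality of Drinfeld and Vl\u{a}du\c{t},
\begin{equation}\label{eq:DV}
\sum_{1\le m<n}\Bigl(1-\frac mn\Bigr)x^mN_m\le g+E_n,
\qquad E_n=\sum_{1\le m<n}(x^{-m}+x^m)\le 8q^{n/2}.
\end{equation}
Suppose that $q$ is fixed, that $g\to\infty$, and that $B_m/g\to\beta_m$ for every $m$ along a sequence of admissible measures. Then \eqref{eq:DV} yields Tsfasman's \emph{basic inequality} \cite{Ts,TV}
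\begin{equation}\label{eq:basic}
\sum_{m\ge1}\frac{m\beta_m}{q^{m/2}-1}\le1 .
\end{equation}
Conversely, if numbers $\beta_m\ge0$ satisfy \eqref{eq:basic}, then
\begin{equation}\label{eq:mubeta}
d\mu_\beta=2g\Bigl(1-\sum_{m\ge1}x^m\Bigl(\sum_{d\mid m}d\beta_d\Bigr)\cos m\theta\Bigr)\frac{d\theta}{2\pi}
\end{equation}
is a positive measure with $B_m(\mu_\beta)=B_m(\PP^1)+g\beta_m$. Taking $\beta_1=\sqrt q-1$ and $\beta_m=0$ for $m\ge2$, we get
\begin{equation}\label{eq:lowerLambda}
\Lambda_q(g)\ge q+1+(\sqrt q-1)g\ge g\sqrt q/4 .
\end{equation}

Only the first conditions $B_m\ge0$ matter.

\begin{lemma}\label{lem:auto}
If $q^{m/2}\ge16g$, then $B_m(\mu)\ge0$ for every measure $\mu$ of genus $g$.
\end{lemma}

\begin{proof}
At least half of the elements of $\F_{q^m}$ generate it over $\F_q$, so $mB_m(\PP^1)\ge q^m/2$. By M\"obius inversion and \eqref{eq:geom}, $mB_m(\mu)\ge q^m/2-8gq^{m/2}$.
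\end{proof}

The next lemma makes room in these conditions.

\begin{lemma}\label{lem:margin}
Let $M=\lceil2\log_2(16g)\rceil$. There is a measure $\nu$ of genus $g$ with the following property. Let $\mu$ be admissible of genus $g$, let $0<\lambda\le1$, and put $\mu'=(1-\lambda)\mu+\lambda\nu$. Then every measure $\sigma$ of genus $g$ such that
\[
|\hat\sigma(m)-\hat\mu'(m)|\le\frac{\lambda g}{16M}\qquad(1\le m\le M)
\]
is admissible.
\end{lemma}

\begin{proof}
Put $\gamma_m=\frac{x^m}{4M}\sum_{d\mid m}q^{d/2}$. By \eqref{eq:geom}, $\gamma_m\le1/M$, so
\[
d\nu=2g\Bigl(1-\sum_{m=1}^M\gamma_m\cos m\theta\Bigr)\frac{d\theta}{2\pi}
\]
is positive. For $m\le M$ we have $N_m(\nu)=q^m+1+\frac g{4M}\sum_{d\mid m}q^{d/2}$, and so $mB_m(\nu)\ge gq^{m/2}/(4M)$. As $B_m$ is an affine function of the measure,
\[
mB_m(\sigma)\ge mB_m(\mu')-\frac{\lambda g}{16M}\,4q^{m/2}\ge0\qquad(m\le M).
\]
For $m>M$, apply Lemma~\ref{lem:auto}.
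\end{proof}

\subsection{From polynomials to abelian varieties}

By a \emph{Weil polynomial of genus $g$} we mean a polynomial
\[
f(T)=\sum_{i=0}^{2g}a_iT^{2g-i}\in\Z[T],\qquad a_0=1,\qquad a_{2g-i}=q^{g-i}a_i\quad(0\le i\le g),
\]
whose roots have modulus $\sqrt q$. Its roots define a measure $\mu_f$ as above. We use two known results.

\begin{itemize}
\item If $f$ is irreducible and $p\nmid a_g$, then $f$ is the characteristic polynomial of Frobenius of an isogeny class of simple ordinary abelian varieties of dimension $g$. This is part of Honda--Tate theory, see \cite[Section 3]{Howe95}.
\item Let $\pi$ be a root of such an $f$, let $K=\Q(\pi)$, and let $K^+=\Q(\pi+\bar\pi)$. If $K/K^+$ is ramified at a finite prime, then the isogeny class contains a principally polarized variety \cite[Theorem 1.1]{Howe96}.
\end{itemize}

As in \cite{BCLPS}, the properties we want can be forced by congruences. We need the modulus to be bounded independently of $q$.

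\begin{lemma}\label{lem:cong}
Let $g\ge4$. There are an integer $Q\le221$ prime to $q$ and classes $\bar a_1,\dots,\bar a_g$ modulo $Q$ with the following property. Every Weil polynomial of genus $g$ with $a_i\equiv\bar a_i$ for $1\le i\le g$ and $p\nmid a_g$ comes from a geometrically simple, ordinary, principally polarized abelian variety of dimension $g$.
\end{lemma}

\begin{proof}
Choose distinct primes $\ell,\ell'\in\{5,13,17\}$ different from $p$, and let $Q=\ell\ell'$.

For $e\ge3$, the equation $\omega^{1+\ell^e}=q$ has $\ell^e+1$ solutions in $\F_{\ell^{2e}}$. At most two lie in $\F_{\ell^e}$, and fewer than $2\ell^{2e/3}$ lie in the other proper subfields. So some solution has degree $2e$. Its minimal polynomial is a product of $e$ factors $T^2-tT+q$ over $\F_{\ell^e}$, hence has the symmetry of a Weil polynomial. The same holds for $\ell'$. We can therefore choose the $\bar a_i$ so that:
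\begin{itemize}
\item modulo $\ell$, the polynomial $f$ is such a minimal polynomial, with $e=g$;
\item modulo $\ell'$, it is the product of such a minimal polynomial, with $e=g-1$, and of $(T-a)(T-q/a)$, where $a\ne0$ and $a^2\ne q$.
\end{itemize}
Then $f$ is irreducible and defines a simple ordinary isogeny class.

We have $K=K^+(\sqrt\Delta)$ with $\Delta=(\pi-\bar\pi)^2$. Modulo $\ell$, the element $\Delta$ is a non-square of $\F_{\ell^g}$, so its norm to $\Q$ is a non-square modulo $\ell$. Since $\ell\equiv1\pmod 4$, the absolute value of this norm is not a square. Hence $\Delta$ has odd valuation at some prime, and $K/K^+$ is ramified there. This gives the principal polarization.

Write $f(T)=T^gh(T+q/T)$. Modulo $\ell'$, the polynomial $h$ has irreducible factors of degrees $1$ and $g-1$. Its Galois group is thus $2$-transitive, so the only subfields of $K^+$ are $\Q$ and $K^+$. Let $s\ge1$ and $F=\Q(\pi^s)$. This field is stable under complex conjugation. It is not real, because $\pi^{2s}=q^s$ would force $p\mid a_g$. So either $F=K$, or $F$ is imaginary quadratic and $K=FK^+$.

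In the second case $\ell'$ splits in $F$, because $K$ has an unramified prime of degree $1$ above $\ell'$. Then all primes of $K$ above $\ell'$ have degree at most $g$, whereas one has degree $2g-2$. Hence $\Q(\pi^s)=K$ for all $s$, and the varieties are geometrically simple.
\end{proof}

\section{Reaching the linear programming bound}\label{sec:main}

\subsection{Positivity controls the potential}

For a measure $\mu$ of genus $g$ and $|z|<1$, let
\[
U_\mu(z)=\frac1{2g}\int\log|1-zu|\,d\mu(u).
\]
Trivially $U_\mu(z)\ge\log(1-|z|)$. The rounding in Section~\ref{sec:round} needs a bound $U_\mu\ge-\kappa\log q$ with $\kappa<1/4$. Admissibility provides one, even very near the circle.

\begin{proposition}\label{prop:potential}
There is an absolute constant $c_1\in(0,10^{-4})$ such that, for all $q$, all $g\ge2$ and every admissible measure $\mu$ of genus $g$,
\[
U_\mu(z)\ge-\tfrac15\log q\qquad\text{for }|z|\le1-g^{-c_1}.
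\]
\end{proposition}

\begin{proof}
Let $n=\lfloor\log g/\log q\rfloor$. We shall choose an absolute constant $n_0\ge10^4$, and take $c_1=1/(5n_0)$. If $n<n_0$, then $\log g<n_0\log q$ and the trivial bound is enough.

Assume now that $n\ge n_0$. Below, $o(1)$ denotes a quantity tending to $0$ with $1/n$, uniformly in $q$, $g$ and $\mu$. Since $g\ge q^n\ge2^n$, we have $E_n\le8\sqrt g=o(1)g$. Put $U=U_\mu$ and $\rho=1-10^{-4}$.

\smallskip
\emph{Step 1: the disc $|z|\le\rho$.}
Let $k=\lfloor\sqrt n\rfloor$. For $d\le k$, the coefficient of $B_d$ on the left of \eqref{eq:DV} is at least
\[
d\sum_{j\ge1}\Bigl(1-\frac{dj}n\Bigr)x^{dj}
=\frac{dx^d}{1-x^d}\Bigl(1-\frac d{n(1-x^d)}\Bigr)
\ge\frac{dx^d}{1-x^d}\Bigl(1-\frac4{\sqrt n}\Bigr).
\]
Let $N'_m=\sum_{d\mid m,\,d\le k}dB_d$. As all the $B_d$ are nonnegative,
\begin{equation}\label{eq:trunc}
\sum_{m\ge1}x^mN'_m=\sum_{d\le k}\frac{dB_dx^d}{1-x^d}\le(1+o(1))g .
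\end{equation}
We have $2gU(z)=-\re\sum_{m\ge1}\hat\mu(m)z^m/m$. Let us replace $-\hat\mu(m)$ by $x^mN'_m$ in this series. For $m\le k$ we have $N'_m=N_m$, so by \eqref{eq:defN} these terms change by at most $E_n$ in total. The terms with $m>k$ contribute $O(g\rho^k)$, before and after the replacement. Hence
\[
2gU(z)=-\sum_{d\le k}B_d\log|1-(xz)^d|+o(1)g\ \ge\ -\sum_{d\le k}B_d\log(1+x^d)-o(1)g .
\]
For $0<y<1$ we have $(1-y)/\log(1/y)\le(1+y)/2$, and $(1+y)\log(1+y)\le2y\log2$ by convexity. Therefore
\[
\log(1+y)\le\log2\cdot\log(1/y)\cdot\frac y{1-y}.
\]
Applying this to $y=x^d$ and using \eqref{eq:trunc}, we find $U(z)\ge-(\frac14\log2+o(1))\log q$. Since $\frac14\log 2<0.174$, for $n_0$ large enough
\begin{equation}\label{eq:inner}
U(z)\ge-0.18\log q\qquad(|z|\le\rho).
\end{equation}

\smallskip
\emph{Step 2: the Poisson integral.}
Consider the positive harmonic function
\[
V(z)=\frac1{2g}\int\frac{1-|z|^2}{|1-zu|^2}\,d\mu(u).
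\]
By \eqref{eq:defN}, \eqref{eq:DV} and $N_m\ge0$, for $n_0$ large enough and all $\theta$,
\[
\int F_n(\theta-\phi)\,d\mu(e^{i\phi})\le2g+2\sum_{1\le m<n}\Bigl(1-\frac mn\Bigr)|\hat\mu(m)|\le4g+4E_n\le5g .
\]
Let $r_0=1-1/n$. Convolving with the Poisson kernel gives
\[
\int_{-\pi}^{\pi}V(r_0e^{i(\theta-\phi)})F_n(\phi)\,\frac{d\phi}{2\pi}\le\frac52 .
\]
For $|\phi|\le1/n$ we have $F_n(\phi)\ge n\cos1\ge n/2$. We also have $|1-r_0e^{i(\alpha-\phi)}|\le2|1-r_0e^{i\alpha}|$ for every $\alpha$, so that $V(r_0e^{i(\theta-\phi)})\ge V(r_0e^{i\theta})/4$. It follows that $V(r_0e^{i\theta})\le20\pi<63$. By the maximum principle, $V\le63$ on $|z|\le r_0$.

Next, the function
\[
r\longmapsto\frac{1-r}{1+r}\cdot\frac{1-r^2}{|1-re^{i\alpha}|^2}=\frac{(1-r)^2}{(1-r)^2+4r\sin^2(\alpha/2)}
\]
is nonincreasing on $[0,1)$. Hence
\[
V(re^{i\theta})\le\frac{126}{n(1-r)}\qquad(r_0\le r<1).
\]

\smallskip
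\emph{Step 3: moving towards the circle.}
For $r\ge1/2$,
\[
\frac{\partial}{\partial r}U(re^{i\theta})=\frac{1-V(re^{i\theta})}{2r}\ge-V(re^{i\theta}).
\]
Let $\rho\le r\le1-g^{-c_1}$. Integrating from $\rho$, and using \eqref{eq:inner} and Step~2, we get
\[
U(re^{i\theta})\ge-0.18\log q-63(1-\rho)-\frac{126\,c_1\log g}{n}.
\]
Here $63(1-\rho)<0.01\log2$. Since $\log g\le2n\log q$, the last fraction is at most $252c_1\log q<0.01\log q$. This proves the result.
\end{proof}

\subsection{Rounding to a Weil polynomial}\label{sec:round}

For a polynomial $R(z)=\prod_j(1-\alpha_jz)$, write $s_m(R)=\sum_j\alpha_j^m$.

\begin{proposition}\label{prop:round}
Let $g$ be large. Let $R\in\R[z]$ have degree $D$, with $1\le D\le g^{1/4}$ and $R(0)=1$, and assume that
\[
|R(z)|\ge q^{-2D/9}\qquad(|z|\le1).
\]
Let $Q\le221$ be prime to $q$, and let $\bar a_1,\dots,\bar a_g$ be classes modulo $Q$. Then there are at least $q^{g^2/100}$ Weil polynomials $f$ of genus $g$ such that $a_i\equiv\bar a_i$ for $1\le i\le g$, $p\nmid a_g$, and
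\[
\hat\mu_f(m)=\frac{2g}{D}\,s_m(R)+O(g^{2/3})\qquad(1\le m\le g^{1/3}).
\]
\end{proposition}

\begin{proof}
For $H\in\R[z]$ of degree less than $2g$, put $H^*(z)=z^{2g}H(1/z)$. Suppose that $H(0)=1$ and that $H$ has no zero in the closed unit disc. Then $H^*/H$ has modulus $1$ on the circle and vanishes at $0$, so it has modulus less than $1$ inside. The palindromic polynomial $H+H^*$ therefore has all its roots on the circle. Write
\[
H(z)+H^*(z)=\sum_{i=0}^{2g}a_ix^iz^i .
\]
Then $a_0=1$ and $a_{2g-i}=q^{g-i}a_i$. If $a_1,\dots,a_g$ are integers, the $a_i$ are the coefficients of a Weil polynomial $f$, and $\hat\mu_f(m)=s_m(H+H^*)$.

Let $m_0=\lfloor g^{1/3}\rfloor$, and let $k$ be the largest integer with $Dk<2g-m_0-Qm_0^2$. Thus $Dk=2g-O(g^{2/3})$. We look for $H$ in the form
\[
H=SR^k+\sum_{m=m_0+1}^{g}\varepsilon_mz^mR^{k_m},
\qquad S=\prod_{m=1}^{m_0}(1+\eta_mz^m)^Q,
\]
where $k_m=\max(0,k-\lceil2m/D\rceil)$, and where the real parameters satisfy
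\[
|\eta_m|\le x^m/2,\qquad|\varepsilon_m|\le Qx^mq^{m/36}.
\]

\smallskip
\emph{The coefficients $a_1,\dots,a_{m_0}$.}
We have $\deg(SR^k)<2g-m_0$, and $\deg(z^mR^{k_m})<2g-m$ for $m_0<m<g$. Also $k_g=0$. Hence
\begin{equation}\label{eq:lowterms}
H+H^*\equiv SR^k\pmod{z^{m_0+1}}.
\end{equation}
For $m\le m_0$, the number $a_m$ is thus the sum of $Q\eta_m/x^m$ and of a function of $\eta_1,\dots,\eta_{m-1}$. As $\eta_m$ varies, $a_m$ covers a closed interval of length $Q$. We choose $\eta_1,\dots,\eta_{m_0}$ in turn so that $a_m$ is an integer in the class $\bar a_m$.

\smallskip
\emph{The remaining coefficients.}
Let $m_0<m<g$. By the same degree bound, the term $\varepsilon_mz^mR^{k_m}$ adds $\varepsilon_m/x^m$ to $a_m$ and leaves $a_0,\dots,a_{m-1}$ unchanged. Once the earlier parameters are fixed, $a_m$ covers an interval of length $2Qq^{m/36}$. This leaves at least $q^{m/36}$ choices in the class $\bar a_m$.

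The last term adds $2\varepsilon_g/x^g$ to $a_g$. So $a_g$ can reach two consecutive members of its class, and one of them is prime to $p$. Altogether, for $g$ large, we get at least $q^{g^2/100}$ distinct sequences $(a_1,\dots,a_g)$.

\smallskip
\emph{The zeros of $H$.}
Let $|z|\le1$. Then $|S(z)|\ge\prod_m(1-x^m/2)^Q\ge e^{-3Q}$. Since $D(k-k_m)\le2m+D$,
\[
\Bigl|\frac{\varepsilon_mz^mR^{k_m}}{SR^k}\Bigr|
\le Qe^{3Q}\,q^{-\frac m2+\frac m{36}+\frac29(2m+D)}
=Qe^{3Q}\,q^{\frac{2D}9-\frac m{36}} .
\]
The sum of these bounds over $m>m_0$ is $O(q^{2D/9-m_0/36})$. As $D\le g^{1/4}$, it is less than $1$ for $g$ large. So $H$ has no zero in the closed disc, and each sequence $(a_i)$ gives a Weil polynomial.

\smallskip
Finally, \eqref{eq:lowterms} shows that $\hat\mu_f(m)=k\,s_m(R)+s_m(S)$ for $m\le m_0$. Neither $R$ nor $S$ vanishes in the closed disc, so $|s_m(R)|\le D$ and $|s_m(S)|\le Qm_0^2$. The estimate follows from $Dk=2g-O(g^{2/3})$.
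\end{proof}

\subsection{The main theorem}

It remains to feed an admissible measure into Proposition~\ref{prop:round}.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $g_0$ with the following property. Let $q$ be a prime power, let $g\ge g_0$, and let $\mu$ be an admissible measure of genus $g$. Then there is a geometrically simple, ordinary, principally polarized abelian variety $Y/\F_q$ of dimension $g$ such that, for all $m\ge1$,
\[
B_m(Y)\ge0\qquad\text{and}\qquad|N_m(Y)-N_m(\mu)|\le m\,g^{1-c}q^{m/2}.
\]
Such varieties occur in at least $q^{g^2/100}$ isogeny classes.
\end{theorem}

\begin{proof}
Put
\[
\delta=g^{-c_1},\qquad\lambda=\sqrt\delta,\qquad D=2\lceil\delta^{-2}\rceil,
\]
so that $D\le g^{1/4}$ for $g$ large. Let $\mu'=(1-\lambda)\mu+\lambda\nu$, with $\nu$ as in Lemma~\ref{lem:margin}.

Push $\mu'/2g$ forward to $[0,\pi]$ by $u\mapsto|\arg u|$. Cut the result into $D/2$ consecutive pieces of mass $2/D$, splitting atoms if necessary, and choose a point $\theta_j$ in the support of each piece. The pieces lie in intervals of total length at most $\pi$. So, if $\varphi$ is a function on the circle which is $C$-Lipschitz in the angle,
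\begin{equation}\label{eq:quad}
\Bigl|\frac1D\sum_{j=1}^{D/2}\bigl(\varphi(e^{i\theta_j})+\varphi(e^{-i\theta_j})\bigr)-\frac1{2g}\int\varphi\,d\mu'\Bigr|\le\frac{2\pi C}D\le\pi C\delta^2 .
\end{equation}
Define
\[
R(z)=\prod_{j=1}^{D/2}\bigl(1-(1-\delta)e^{i\theta_j}z\bigr)\bigl(1-(1-\delta)e^{-i\theta_j}z\bigr).
\]
For $|z|\le1$, apply \eqref{eq:quad} to $\varphi(u)=\log|1-(1-\delta)zu|$, with $C=1/\delta$. Using Proposition~\ref{prop:potential} for $\mu$ and the trivial bound for $\nu$, we get, for $g$ large,
\[
\frac{\log|R(z)|}D\ge U_{\mu'}((1-\delta)z)-\pi\delta
\ge-\frac15\log q-\lambda\log\frac1\delta-\pi\delta\ge-\frac29\log q .
\]
Proposition~\ref{prop:round} therefore applies, with the congruences of Lemma~\ref{lem:cong}. It gives at least $q^{g^2/100}$ isogeny classes, each containing a geometrically simple, ordinary, principally polarized variety $Y$.

Applying \eqref{eq:quad} to $\varphi(u)=\re u^m$ gives
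\[
\Bigl|\frac{s_m(R)}D-\frac{\hat\mu'(m)}{2g}\Bigr|\le m\delta+\pi m\delta^2 .
\]
Hence, for $g$ large,
\[
|\hat\mu_Y(m)-\hat\mu'(m)|\le3m\delta g\qquad(m\le g^{1/3}).
\]
Since $M=O(\log g)$, we have $M\le g^{1/3}$ and $3M\delta\le\lambda/(16M)$ for $g$ large. By Lemma~\ref{lem:margin}, $\mu_Y$ is admissible.

Finally $|\hat\mu'(m)-\hat\mu(m)|\le4\lambda g$. With $c=c_1/3$ and $g$ large, this gives $|\hat\mu_Y(m)-\hat\mu(m)|\le mg^{1-c}$ for $m\le g^{1/3}$. The same holds for larger $m$, because the left side is at most $4g$. Multiplying by $q^{m/2}$ completes the proof.
\end{proof}

\subsection{Consequences for the classical bounds}

\subsubsection{The Drinfeld--Vl\u{a}du\c{t} bound}

We can now answer the question of the introduction.

\begin{corollary}\label{cor:DV}
For all $q$ and all $g\ge g_0$,
\[
(1-4g^{-c})\,\Lambda_q(g)\le W_q(g)\le\Lambda_q(g).
\]
In particular, $W_q(g)/g\to\sqrt q-1$ as $g\to\infty$, for every prime power $q$.
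\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}, applied to an optimal measure, gives $W_q(g)\ge\Lambda_q(g)-g^{1-c}\sqrt q$. The lower bound then follows from \eqref{eq:lowerLambda}. Moreover $\Lambda_q(g)/g\to\sqrt q-1$, by \eqref{eq:lowerLambda} and by \eqref{eq:DV} with $N_m\ge N_1$.
\end{proof}

\subsubsection{Tsfasman's basic inequality}

Places of higher degree bring no further restriction.

\begin{corollary}\label{cor:TV}
Fix $q$, and let $(\beta_m)_{m\ge1}$ be nonnegative real numbers. The following are equivalent.
\begin{enumerate}
\item The basic inequality \eqref{eq:basic} holds.
\item There are abelian varieties $Y_g/\F_q$, one in each large dimension $g$, such that $B_m(Y_g)\ge0$ and $B_m(Y_g)/g\to\beta_m$ for every $m$.
\end{enumerate}
The $Y_g$ can then be taken geometrically simple, ordinary and principally polarized, and they satisfy
\[
\frac{\log\sharp Y_g(\F_q)}{g}\longrightarrow\log q+\sum_{m\ge1}\beta_m\log\frac{q^m}{q^m-1}.
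\]
\end{corollary}

\begin{proof}
We saw in Section~\ref{sec:setting} that (2) implies (1). For the converse, apply Theorem~\ref{thm:main} to the measure \eqref{eq:mubeta}. The last limit follows by dominated convergence from
$\log\sharp Y(\F_q)=g\log q-\sum_{m\ge1}\hat\mu_Y(m)x^m/m$.
\end{proof}

\subsubsection{Oesterl\'e's bound}

Oesterl\'e's linear program only uses the conditions $N_n\ge N_1$, which are weaker than admissibility. Let $N$ be his bound for genus $g$, before taking the integer part. Then $N\ge\Lambda_q(g)$, and we check that equality holds for $q\ge3$ and $g\ge256$.

Define $m$ by $q^{m/2}<N-1\le q^{(m+1)/2}$. For $q\ge3$, Oesterl\'e constructs a measure of genus $g$ with $N_n=N$ for $1\le n\le m-1$, and $N_n\ge N$ for all $n$ \cite[Chapter VI]{SerreRP}. If $2\le n<2m$, the proper divisors of $n$ are at most $m-1$, so $nB_n=N_n-N\ge0$. If $n\ge2m$, then by \eqref{eq:lowerLambda}
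\[
q^{n/2}\ge q^m\ge(N-1)^2/q\ge g^2/16\ge16g,
\]
and Lemma~\ref{lem:auto} applies. So this measure is admissible, and $N=\Lambda_q(g)$. For $q\ge3$, Corollary~\ref{cor:DV} thus says that $W_q(g)$ equals Oesterl\'e's bound up to a factor $1-O(g^{-c})$.

\section{Sharpness and remaining questions}\label{sec:limits}

\subsection{The error term}

The constants $c$ and $g_0$ are effective, but we have not optimized them, and our $c$ is very small. Still, a power of $g$ is the right shape for an estimate which is uniform in $q$.

Indeed, let $q=2^{2j+1}$ and $g=\lfloor\sqrt q/16\rfloor$. By Lemma~\ref{lem:auto}, the measure $2g\,\delta_{-1}$ is admissible, so $\Lambda_q(g)=q+1+2g\sqrt q$. Serre's inequality holds for all abelian varieties, and gives $W_q(g)\le q+1+g\lfloor2\sqrt q\rfloor$. Since $\sqrt2$ has infinitely many binary digits equal to $1$, the fractional part of $2\sqrt q$ is at least $1/2$ for infinitely many $j$. For these $j$,
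\[
1-\frac{W_q(g)}{\Lambda_q(g)}\gg\frac1g .
\]
So Corollary~\ref{cor:DV} fails for any exponent $c>1$. We do not know the best exponent.

\subsection{What is left for curves}

Our results give no new lower bound for $N_q(g)$, and the value of $A(q)$ for non-square $q$ remains open. They do restrict the possible proofs of an inequality $A(q)<\sqrt q-1$.

Such a proof cannot rely only on the Riemann hypothesis, the functional equation, integrality and the positivity of the numbers of places. This covers every inequality obtained from norms, resultants or discriminants of the Frobenius eigenvalues, in any degree. It does not help to add that a Jacobian has an indecomposable principal polarization, even over all extensions of $\F_q$, since the varieties of Theorem~\ref{thm:main} have one too. A proof must use a property of Jacobians which these varieties lack.

\end{document}
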